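\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{RH problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}[1]{\frac{d#1}{2\pi i #1}}
\DeclareMathOperator{\rank}{rank}

\title{Riemann-Hilbert problems of optimal size for conditioned\\ multi-time determinantal point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Claeys and Gideonse showed that a double-contour integral kernel with a $d$-dimensional integrand keeps its form, with dimension $d+2q$, when the point process is conditioned to avoid $q$ finite intervals. We replace the intervals by a weight function with $m$ jumps, possibly of infinite support, and obtain dimension $d+m$ and an explicit Riemann-Hilbert problem of that size. We prove that $d+m$ is optimal for every $d\geq1$ and every weight with values in $[0,1]$ and support bounded below, even if any correlation kernel of the conditioned process may be used. In particular, the form is not preserved when $m=\infty$. We also obtain an exact double-contour formula for lozenge tilings of an arbitrary polygon, with or without holes.
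\end{abstract}

\section{Introduction}

Let $\Lambda_N=\{1,\dots,N\}\times\Z$, with time $t$ and height $h$ as coordinates. A random set $\mathcal X\subset\Lambda_N$ with law $\mathbb P$ is determinantal with correlation kernel $K$ if $\mathbb P(Z\subset\mathcal X)=\det[K(x,y)]_{x,y\in Z}$ for all finite $Z$; see \cite{Sosh}. We collect the values $K(t,h;t',h')$ into $N\times N$ matrices $K(h,h')$.

Let $\Sigma_1$ be the unit circle, $\Sigma_2$ a smooth Jordan curve surrounding it, and $\mathcal R$ the closed ring between them. Both curves run counterclockwise, so that the $+$ side is the inside. For $d\geq0$, we write $K\in\cS_d$ if, for some such $\Sigma_2$,
\begin{equation}\label{eq:class}
K(h,h')=\oint_{\Sigma_1}z^{h'-h}A(z)\dd z+\oint_{\Sigma_2}\oint_{\Sigma_1}u^{-h}\frac{v}{u-v}F(u)G(v)v^{h'}\dd v\dd u .
\end{equation}
Here $A,F,G$ have sizes $N\times N$, $N\times d$, $d\times N$ and are analytic near $\mathcal R$, $\Sigma_2$, $\Sigma_1$ respectively. We call $A$ the symbol and $d$ the dimension. The class $\cS_d(\vec W)$ of Claeys and Gideonse \cite{CG} is the subclass with symbol
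\begin{equation}\label{eq:AW}
A_{tt'}=-1_{t>t'}\,W_{t'}/W_t .
\end{equation}
Schur processes \cite{OR} correspond to $d=1$, $F_t=1/W_t$, $G_t=W_t$. General symbols also accommodate periodic lozenge tilings \cite[Theorem 4.7]{DK}, if the sites in one period are regarded as separate lines.

\medskip

A \emph{weight} is a bounded function $\theta:\Lambda_N\to\C$, which we identify with a multiplication operator. It is \emph{one-sided} if it vanishes for all sufficiently negative $h$. Its \emph{jumps} are the sites $(t,h)$ with $\theta(t,h-1)\neq\theta(t,h)$, and $m\leq\infty$ denotes their number. If $1-\theta K$ is invertible on $\ell^2(\Lambda_N)$, we set
\[
K_\theta:=K(1-\theta K)^{-1}.
\]
Suppose that $0\leq\theta\leq1$ and that $\prod_{x\in\mathcal X}(1-\theta(x))$ has positive expectation. We then let $\mathbb P_\theta$ be the law whose density with respect to $\mathbb P$ is proportional to this product. For $\theta=1_B$, it is $\mathbb P$ conditioned on $\mathcal X\cap B=\emptyset$. Its correlation kernel is $(1-\theta)K_\theta$; see \cite{CGl}, and Lemma \ref{lem:prob} for the version needed here.

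The main result of \cite{CG} concerns $\theta=\lambda1_B$, where $B$ is a union of $q$ finite intervals. It says that $K\in\cS_d(\vec W)$ implies $K_\theta\in\cS_{d+2q}(\vec W)$, and it describes the new integrand by a Riemann-Hilbert (RH) problem of size $d+2q$. This leaves open which weights preserve the double-contour form, and which dimension is really needed. Our first two theorems settle both questions for one-sided weights.

\begin{theorem}\label{thm:upper}
Let $K\in\cS_d(\vec W)$, and let $\theta$ be a one-sided weight with $m<\infty$ jumps such that $1-\theta K$ is invertible. Then $K_\theta$ and $(1-\theta)K_\theta$ belong to $\cS_{d+m}$. The symbol of the latter is
\begin{equation}\label{eq:newsymbol}
-1_{t>t'}\frac{W_{t'}}{W_t}\prod_{t'<s\leq t}\big(1-\theta(s,+\infty)\big).
\end{equation}
If $\theta$ has finite support, both kernels belong to $\cS_{d+m}(\vec W)$.
\end{theorem}

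Thus $q$ half-lines cost only $q$ dimensions. Likewise, $q$ adjacent intervals with different weights cost $q+1$, where iterating \cite[Theorem 1.1]{CG} would give $2q$.

A point process has many correlation kernels, and conjugating one by a function of the site can change its dimension. A meaningful lower bound must therefore apply to all of them.

\begin{theorem}\label{thm:lower}
Let $N,d\geq1$, and let $\theta:\Lambda_N\to[0,1]$ be any one-sided weight, with $m\leq\infty$ jumps. There is a determinantal point process $\mathbb P$ with kernel in $\cS_d(\vec W)$, for a suitable $\vec W$, such that $\mathbb P_\theta$ is defined and has the following property. If $L\in\cS_{d'}$, with any symbol, reproduces the correlation functions of $\mathbb P_\theta$ on the set $\{\theta=0\}$, then
\[
d'\geq d+m .
\]
In particular, no such $L$ exists if $m=\infty$.
\end{theorem}

As a special case, the dimension $d+2q$ of \cite{CG} is optimal for every set $B$ considered there and every $\lambda\in(0,1]$.

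\medskip

We now make the transformation explicit, for general symbols and for weights that need not be one-sided. Let $\theta$ have the jumps $x_j=(t_j,c_j)$, $j=1,\dots,m$, and put
\[
\kappa_j=\theta(t_j,c_j-1)-\theta(t_j,c_j),\qquad \theta_{\pm\infty}=\operatorname{diag}\big(\theta(t,\pm\infty)\big)_{t=1}^N .
\]
Let $\mathbf e_1,\mathbf e_2,\dots$ be the standard unit vectors. Let $P(z)$ be the $N\times m$ matrix with columns $\kappa_jz^{c_j}\mathbf e_{t_j}$, and $Q(z)$ the $m\times N$ matrix with rows $z^{-c_j}\mathbf e_{t_j}^T$. Then $PQ=\theta_{-\infty}-\theta_{+\infty}$. Define
\[
M=I_N-\theta_{+\infty}A,\qquad U=\begin{bmatrix}G\\QA\end{bmatrix},\qquad V=\begin{bmatrix}\theta_{-\infty}F&P\end{bmatrix}.
\]
We call $\theta$ \emph{admissible} if $m<\infty$, $M$ is invertible on $\mathcal R$, and $\theta_{-\infty}F$ continues analytically to a neighbourhood of $\mathcal R$. Finitely supported weights are always admissible. For the symbol \eqref{eq:AW} we have $\det M=1$. In that case every one-sided weight with $m<\infty$ is admissible, and so is every weight with $m<\infty$ if $F$ is analytic near $\mathcal R$.

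\begin{problem}\label{rhp}
\begin{enumerate}
\item $Y:\C\setminus(\Sigma_1\cup\Sigma_2)\to GL_{d+m}(\C)$ is analytic.
\item The boundary values $Y_\pm$ are continuous and invertible, and
\[
Y_+\big(I_{d+m}-UM^{-1}V\big)=Y_-\ \text{ on }\Sigma_1,\qquad
Y_+=Y_-\begin{bmatrix}I_d&0\\QF&I_m\end{bmatrix}\ \text{ on }\Sigma_2 .
\]
\item $Y(z)\to I_{d+m}$ as $z\to\infty$.
\end{enumerate}
\end{problem}

For one-sided $\theta$ we have $M=I+VU$, and the first relation becomes
\begin{equation}\label{eq:J1}
Y_+=Y_-\begin{bmatrix}I_d&GP\\0&I_m+QAP\end{bmatrix}\quad\text{on }\Sigma_1 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $K$ be given by \eqref{eq:class} and let $\theta$ be admissible. Then $1-\theta K$ is invertible if and only if RH problem \ref{rhp} has a solution. In that case the solution is unique, and $K_\theta$ is given by \eqref{eq:class} with $A,F,G$ replaced by
\begin{equation}\label{eq:new}
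\tilde A=AM^{-1},\qquad \tilde F=\Big(\begin{bmatrix}F&0\end{bmatrix}+AM^{-1}V\Big)Y_+^{-1},\qquad \tilde G=Y_+UM^{-1}.
\end{equation}
The kernel $(1-\theta)K_\theta$ is given by \eqref{eq:class} with $(I-\theta_{+\infty})\tilde A$, $\ \tilde F-M^{-1}VY_+^{-1}$ and $\tilde G$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:upper} follows by expanding $AM^{-1}=\sum_{k<N}A(\theta_{+\infty}A)^k$. For $\theta=\lambda1_B$ one recovers \cite[Theorem 1.5]{CG}, after multiplying $Y$ on the right by $\operatorname{diag}(Y_0,I_m)$ if $K$ is expressed through a model solution $Y_0$. A single half-line gives directly the $2\times2$ problem for reduced Aztec diamonds, which is obtained in \cite[Section 4]{CG} by a separate reduction from size $3$.
\end{remark}

\begin{remark}
General symbols also allow conditioning on the presence of particles. Let $B=B_0\sqcup B_1$ be finite, and suppose that the event $\mathcal X\cap B=B_1$ has positive probability. Given this event, the kernel outside $B$ is the Schur complement $K+K_{\cdot B}(1_{B_0}-K_{BB})^{-1}K_{B\cdot}$. Outside $B$, this equals $\frac12+(K-\frac12)_\theta$ with $\theta=2(1_{B_0}-1_{B_1})$, so Theorem \ref{thm:main} applies.
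\end{remark}

For an individual kernel, the dimension of $K_\theta$ may be smaller than $d+m$. It can be found without solving the RH problem. Let $(Sf)(t,h)=f(t,h-1)$, and write
\[
K^\circ=SKS^{-1},\qquad\nabla K=K^\circ-K ,
\]
and likewise for $\theta$.

\begin{theorem}\label{thm:rank}
In the setting of Theorem \ref{thm:main}, let $1-\theta K$ be invertible.
\begin{enumerate}
\item The least $d'$ with $K_\theta\in\cS_{d'}$ equals $\rank\big(\nabla K+K(\nabla\theta)K^\circ\big)$.
\item For $I\subset\{1,\dots,m\}$, let $\theta^I=\theta+\sum_{j\in I}\kappa_j1_{\{x_j\}}$ be the weight obtained by moving the jumps in $I$ up by one. Then
\[
\det\big[(1-\theta^IK)(1-\theta K)^{-1}\big]=\det\big[(Y(0)^{-1})_{d+j,d+k}\big]_{j,k\in I}.
\]
\end{enumerate}
\end{theorem}

The case $\theta=\lambda1_B$, $|I|=1$ of the second part is \cite[Theorem 1.8]{CG}.

\medskip

The proofs in \cite{CG} add one interval at a time and rely on the theory of integrable operators \cite{IIKS}. They build on work of Bertola and Cafasso on Airy and Pearcey determinants \cite{BC1,BC2}, and on work of Charlier and Claeys \cite{CC} on discrete determinants at a single time, where half-lines and several weights already occur. We keep the Fourier conjugation used in these papers, but convert the equation $(1-\theta K)g=g_0$ into a vector RH problem in one step, in the spirit of Wiener-Hopf theory \cite{GK,BS}. The number $\rank\nabla K$ is a displacement rank in the sense of Kailath, Kung and Morf \cite{KKM}, and the identity \eqref{eq:disp} is of a type standard in that theory. The main new argument is the proof of Theorem \ref{thm:lower}. It shows that, for a suitable Schur process, the displacement rank is detected by the correlation functions far below the support of $\theta$. It uses a theorem of Loewy \cite{Loewy} on matrices with equal principal minors.

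\paragraph{Outline.}
Section \ref{sec:kernel} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:rank} that of Theorem \ref{thm:rank}. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}. Section \ref{sec:polygons} treats lozenge tilings of arbitrary polygons.

\section{The transformed kernel}\label{sec:kernel}

\subsection{Fourier series and Cauchy integrals}

For $g\in\ell^2(\Lambda_N)$, let $\hat g(z)=\sum_hg(\cdot,h)z^h\in L^2(\Sigma_1;\C^N)$. We write $\Pi_+$ and $\Pi_-$ for the projections onto the nonnegative and the negative powers of $z$. For $\varphi\in L^2(\Sigma_i)$, put
\[
\F_i\varphi(h)=\oint_{\Sigma_i}z^{-h}\varphi(z)\dd z,\qquad \mathcal C_i\varphi(z)=\oint_{\Sigma_i}\frac{\varphi(v)}{z-v}\frac{dv}{2\pi i}.
\]
Then $(\mathcal C_i\varphi)_--(\mathcal C_i\varphi)_+=\varphi$ on $\Sigma_i$, and $\mathcal C_i\varphi(z)=-\sum_{h\geq0}z^h\F_i\varphi(h)$ for $|z|<1$.

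Let $\mathcal H$ be the space of $\C^{d+m}$-valued functions $\mathcal C_1\varphi_1+\mathcal C_2\varphi_2$. These are the functions that vanish at infinity and lie in the Hardy-Smirnov class $E^2$ of each component of $\C\setminus(\Sigma_1\cup\Sigma_2)$. They are determined by their additive jumps, and $\mathcal H$ is stable under multiplication by bounded analytic matrices.

Let $K^{(1)}$ and $K^{(2)}$ be the two terms of \eqref{eq:class}. The first is bounded on $\ell^2$. The $\ell^2$ norms of the rows of the second decay exponentially as $h\to+\infty$. Hence $\vartheta K^{(2)}$ is trace class for every one-sided weight $\vartheta$.

Let $\theta$ be admissible. To $g\in\ell^2(\Lambda_N)$ we attach
\[
w[g]=\begin{bmatrix}w'\\w''\end{bmatrix}\in\mathcal H,\qquad w'=\mathcal C_1(G\hat g),\qquad w''=\mathcal C_1(QA\hat g)+\mathcal C_2(QFw').
\]
Let $J_2$ be the jump matrix of RH problem \ref{rhp} on $\Sigma_2$. Since $J_2$ is triangular, $w[g]$ is the only $w\in\mathcal H$ with
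\begin{equation}\label{eq:wjump}
w_--w_+=U\hat g\ \text{ on }\Sigma_1,\qquad w_-=J_2w_+\ \text{ on }\Sigma_2 .
\end{equation}
By \eqref{eq:class},
\begin{equation}\label{eq:Kg}
Kg=\F_1(A\hat g)+\F_2(Fw'),
\end{equation}
and therefore
\begin{equation}\label{eq:wj}
w''_j(z)=-\sum_{h\geq0}z^h\,(Kg)(t_j,c_j+h),\qquad|z|<1 .
\end{equation}
After multiplying \eqref{eq:Kg} by $\theta_{-\infty}$, we may shrink $\Sigma_2$ to $\Sigma_1$. So $\theta_{-\infty}K$ acts on Fourier series as $\theta_{-\infty}A+\theta_{-\infty}F\,\Pi_-G$. As $\theta-\theta_{-\infty}$ is one-sided, $\theta K$ is bounded.

Now $\theta=\theta_{-\infty}-\sum_j\kappa_j1_{\{t_j\}\times[c_j,\infty)}$, so \eqref{eq:wj} gives
\[
\widehat{\theta Kg}=\theta_{-\infty}A\hat g+\theta_{-\infty}Fw'_-+Pw''_+\quad\text{on }\Sigma_1 .
\]
Substituting $w''_+=w''_--QA\hat g$ and $PQ=\theta_{-\infty}-\theta_{+\infty}$, we arrive at
\begin{equation}\label{eq:key}
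\hat g-\widehat{\theta Kg}=M\hat g-V\,w[g]_-\quad\text{on }\Sigma_1 .
\end{equation}

\begin{lemma}\label{lem:vector}
Let $g_0\in\ell^2(\Lambda_N)$ and $J_1=I-UM^{-1}V$. The map $g\mapsto w[g]$ is a bijection from the solutions of $(1-\theta K)g=g_0$ to the solutions $w\in\mathcal H$ of
\begin{equation}\label{eq:vector}
w_+=J_1w_--UM^{-1}\hat g_0\ \text{ on }\Sigma_1,\qquad w_-=J_2w_+\ \text{ on }\Sigma_2 .
\end{equation}
Its inverse is given by
\begin{equation}\label{eq:ginv}
\hat g=M^{-1}(\hat g_0+Vw_-).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:key}, $g$ is a solution if and only if \eqref{eq:ginv} holds with $w=w[g]$. In that case \eqref{eq:wjump} turns into \eqref{eq:vector}. Conversely, let $w$ solve \eqref{eq:vector} and define $g$ by \eqref{eq:ginv}. Then \eqref{eq:wjump} holds, so $w=w[g]$.
\end{proof}

\subsection{Construction of the RH solution}\label{sec:construct}

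Suppose that $1-\theta K$ is invertible. We first check that $J_1$ is invertible on $\Sigma_1$. Split $\theta K$ into $\theta_{-\infty}K$, $(\theta-\theta_{-\infty})K^{(1)}$ and a compact operator. This shows that, as $k\to+\infty$, $S^k(1-\theta K)S^{-k}$ converges strongly to multiplication of Fourier series by
\[
I-\theta_{-\infty}A-\theta_{-\infty}FG=M-VU .
\]
The limit is bounded below, so $\det J_1=\det(M-VU)/\det M$ has no zeros on $\Sigma_1$.

Put
\[
\Xi^0=\begin{bmatrix}I_d&0\\\mathcal C_2(QF)&I_m\end{bmatrix}.
\]
Using Lemma \ref{lem:vector}, solve \eqref{eq:vector} column by column with $\hat g_0=V\Xi^0$, and add the resulting matrix to $\Xi^0$. The sum $\Xi$ satisfies
\[
\Xi_+=J_1\Xi_-\ \text{ on }\Sigma_1,\qquad\Xi_-=J_2\Xi_+\ \text{ on }\Sigma_2,\qquad\Xi(\infty)=I .
\]
The jump matrices are analytic and invertible. By Morera's theorem, $\Xi$ therefore continues analytically across each contour from either side.

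Suppose that $\Xi(z_0)c=0$ for some $z_0\in\C$ and some vector $c$. If $z_0$ lies on a contour, this holds for both boundary values as soon as it holds for one. Then $\Xi(z)c/(z-z_0)$ belongs to $\mathcal H$ and solves \eqref{eq:vector} with $g_0=0$. It vanishes by Lemma \ref{lem:vector}, so $c=0$. Hence $Y=\Xi^{-1}$ exists and solves RH problem \ref{rhp}. Uniqueness follows from Liouville's theorem.

\subsection{The kernel formulas}

Conversely, let $Y$ solve RH problem \ref{rhp}. Multiplication by $Y$ is a bijection of $\mathcal H$. The conditions \eqref{eq:vector} say that $Yw$ has no jump on $\Sigma_2$ and that $(Yw)_--(Yw)_+=\tilde G\hat g_0$ on $\Sigma_1$. They thus have the unique solution
\begin{equation}\label{eq:wsol}
w=Y^{-1}\mathcal C_1(\tilde G\hat g_0),
\end{equation}
and $1-\theta K$ is invertible by Lemma \ref{lem:vector}.

Let $g=(1-\theta K)^{-1}g_0$, and insert \eqref{eq:ginv} into \eqref{eq:Kg}. Since $A$, $M^{-1}$ and $V$ are analytic on $\mathcal R$, the term containing $w_-$ can be moved from $\Sigma_1$ to $\Sigma_2$. We get
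\[
K_\theta g_0=\F_1(AM^{-1}\hat g_0)+\F_2\Big(\big(\begin{bmatrix}F&0\end{bmatrix}+AM^{-1}V\big)w_+\Big).
\]
In the same way, using $M^{-1}-I=\theta_{+\infty}\tilde A$,
\[
\theta K_\theta g_0=g-g_0=\F_1(\theta_{+\infty}\tilde A\hat g_0)+\F_2(M^{-1}Vw_+).
\]
Together with \eqref{eq:wsol}, these are the two formulas of Theorem \ref{thm:main}. The new integrands are analytic near the contours because the boundary values of $Y$ are. \qed

\subsection{The conditioned process}

For a weight of infinite support, $\theta K$ need not be trace class. We therefore justify the probabilistic interpretation directly.

\begin{lemma}\label{lem:prob}
Let $\mathbb P$ have a correlation kernel $K\in\cS_d(\vec W)$. Let $\theta:\Lambda_N\to[0,1]$ be one-sided, with $\mathbb E\prod_{x\in\mathcal X}(1-\theta(x))>0$. Then $1-\theta K$ is invertible, and $(1-\theta)K_\theta$ is a correlation kernel of $\mathbb P_\theta$.
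\end{lemma}

\begin{proof}
If $\theta$ and a test function $\eta$ have finite support, then
\[
\mathbb E\prod_{x\in\mathcal X}(1-\theta(x))(1-\eta(x))=\det(1-\theta K)\det\big(1-\eta(1-\theta)K_\theta\big),
\]
which proves the claim for such $\theta$. In general, let $\theta_n=\theta1_{h\leq n}$ and write
\[
1-\theta_nK=(1-\theta_nK^{(1)})(1-T_n),\qquad T_n=(1-\theta_nK^{(1)})^{-1}\theta_nK^{(2)} .
\]
Since $(\theta_nK^{(1)})^N=0$, the first factor has determinant $1$ and its inverse converges strongly. Hence $T_n$ converges in trace norm to the corresponding operator $T$, and
\[
\det(1-T)=\lim_{n\to\infty}\mathbb E\prod_{x\in\mathcal X}(1-\theta_n(x))>0 .
\]
It follows that $1-\theta K$ is invertible and that $(1-\theta_nK)^{-1}\to(1-\theta K)^{-1}$ strongly. Thus $K_{\theta_n}\to K_\theta$ entrywise, while $\mathbb P_{\theta_n}\to\mathbb P_\theta$ in total variation.
\end{proof}

\section{Minimal dimension and ratios of determinants}\label{sec:rank}

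\begin{lemma}\label{lem:dim}
If $K$ has the form \eqref{eq:class}, then the least $d'$ with $K\in\cS_{d'}$ is $\rank\nabla K$.
\end{lemma}

\begin{proof}
Since $\frac v{u-v}(\frac uv-1)=1$, we have $\nabla K(h,h')=\F_2F(h)\,\F_1G(-h')$. Hence $\rank\nabla K\leq d$. The maps $\F_i$ are injective, because $\F_i\varphi=0$ forces $\mathcal C_i\varphi$ to vanish near $0$ and near $\infty$. So equality holds unless the columns of $F$ or the rows of $G$ are linearly dependent over $\C$. In that case, one of them can be eliminated from $F(u)G(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $\mathcal E$ be the space of functions $f$ on $\Lambda_N$ that are square summable over $h\geq0$ and satisfy $\theta_{-\infty}f\in\ell^2$. Then $K,K^\circ$ map $\ell^2$ to $\mathcal E$, and $\theta,\theta^\circ$ map $\mathcal E$ to $\ell^2$. On $\mathcal E$, the operator $1-K\theta$ has the inverse $1+K_\theta\theta$. From $(1-K\theta)K_\theta=K$ and $(K_\theta)^\circ(1-\theta^\circ K^\circ)=K^\circ$, we obtain
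\begin{equation}\label{eq:disp}
\nabla K_\theta=(1-K\theta)^{-1}\big(\nabla K+K(\nabla\theta)K^\circ\big)(1-\theta^\circ K^\circ)^{-1}.
\end{equation}
The first part now follows from Theorem \ref{thm:main} and Lemma \ref{lem:dim}.

Column $d+k$ of the matrix $\Xi=Y^{-1}$ of Section \ref{sec:construct} is $\mathbf e_{d+k}+w[g]$, where $(1-\theta K)g=\kappa_k\delta_{x_k}$. By \eqref{eq:wj},
\[
(Y(0)^{-1})_{d+j,d+k}=\delta_{jk}-K_\theta(x_j,x_k)\kappa_k .
\]
Since $(1-\theta^IK)(1-\theta K)^{-1}=1-\sum_{j\in I}\kappa_j1_{\{x_j\}}K_\theta$, this proves the second part.
\end{proof}

Note that \eqref{eq:disp} also holds for $m=\infty$, provided that $K$ is bounded on $\ell^2$ and $1-\theta K$ is invertible.

\section{Optimality for a Schur process}\label{sec:lower}

\subsection{The process and its lower tail}

Split the set $\{p^{-2}:p\text{ prime}\}$ into $N$ infinite sets $\mathcal P_1,\dots,\mathcal P_N$. Let $\rho_t$ be the specialization of the symmetric functions with
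\[
\sum_kh_k(\rho_t)z^k=\prod_{\beta\in\mathcal P_t}(1+\beta z).
\]
Then $s_{\lambda/\mu}(\rho_t)>0$ whenever $\mu\subset\lambda$. Choose partitions with probability proportional to
\[
\prod_{t=1}^Ns_{\lambda^t/\mu^{t-1}}(\rho_{N+1-t})\,s_{\lambda^t/\mu^t}(\rho_t),\qquad\mu^0=\mu^N=\emptyset ,
\]
and let $\mathbb Q$ be the law of $\{(t,\lambda^t_i-i):1\leq t\leq N,\ i\geq1\}$. By the theorem of Okounkov and Reshetikhin \cite{OR} (see also \cite[Section 2]{BR}), $\mathbb Q$ is determinantal. Its kernel $K$ is given by \eqref{eq:class} and \eqref{eq:AW} with $\Sigma_2=\{|u|=2\}$, $d=1$, $F_t=1/W_t$, $G_t=W_t$ and
\[
W_t(z)=\frac{R_t(1/z)}{R_{N+1-t}(z)},\qquad R_t(z)=\prod_{\beta\in\mathcal P_t\cup\dots\cup\mathcal P_N}(1+\beta z).
\]
In this section, $K$ always denotes this bounded operator.

Let $\tau$ be the time reversal $t\mapsto N+1-t$, and define $\phi\in\ell^2(\Lambda_N)$ by $\hat\phi_t=1/W_t$. The identity $W_{N+1-t}(1/z)=1/W_t(z)$ gives
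\begin{equation}\label{eq:mirror}
K^T=\tau K\tau,\qquad(K_\theta)^T=\tau K_{\tau\theta}\tau,\qquad\nabla K=\phi\,(\tau\phi)^T .
\end{equation}
Every statement on the columns of $K_\theta$ thus has a \emph{mirror} statement on its rows, with the times $1$ and $N$ exchanged.

Let $E_t=\{(t,h):h<0\}$ and $E=E_1\cup E_N$. We say that a property holds at \emph{remote} sites of $E_t$ if it holds whenever $h$ is sufficiently negative.

\begin{proposition}\label{prop:schur}
For each $m\leq\infty$ there is an integer $n$ with the following property. Let $\theta:\Lambda_N\to[0,1]$ have $m$ jumps and vanish for $h\leq n$. If a kernel $L$ reproduces the correlation functions of $\mathbb Q_\theta$ on $E$, then $\rank\nabla L\geq1+m$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\theta$ vanish for $h<h_0$. Choose a one-sided weight $\theta_0$ with values in $[0,\frac12]$, supported on the line $t=1$, with exactly $d-1$ jumps, all at heights below $h_0$. Then $\theta_1=1-(1-\theta_0)(1-\theta)$ has exactly $d-1+m$ jumps. Our classes of kernels are translation invariant, so we may assume that $\theta_1$ vanishes for $h\leq n$, with $n$ as large as we wish.

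Take $\mathbb P=\mathbb Q_{\theta_0}$. By Lemma \ref{lem:prob} and Theorem \ref{thm:upper}, it has a kernel in $\cS_d$. Its symbol is \eqref{eq:AW}, because the product in \eqref{eq:newsymbol} never involves $s=1$. Since $\mathbb P_\theta=\mathbb Q_{\theta_1}$, Proposition \ref{prop:schur} and Lemma \ref{lem:dim} give $d'\geq d+m$.
\end{proof}

The rest of the section proves the proposition. Let $\mathcal M$ be the space of Fourier series of $\ell^2$ sequences that vanish for sufficiently negative $h$. They extend analytically to $0<|z|<1$, with at most a pole at $0$. Set $W_{N+1}=1$, and let $\mathcal V$ be the space of all $f\in\ell^2(\Lambda_N)$ that can be written as
\begin{equation}\label{eq:V}
\hat f_t=\sum_{s=t}^{N+1}\frac{W_s}{W_t}\,\hat g_s\quad(1\leq t\leq N),\qquad\hat g_1,\dots,\hat g_{N+1}\in\mathcal M .
\end{equation}
This space is invariant under $S$. By \eqref{eq:Kg}, it contains $f=\alpha\phi+Kg$ for every $\alpha\in\C$ and every one-sided $g\in\ell^2(\Lambda_N)$. In that case $\hat g_1,\dots,\hat g_N$ are the components of $\hat g$, and
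\begin{equation}\label{eq:last}
\hat g_{N+1}=\alpha-\Pi_+\sum_{s=1}^NW_s\hat g_s .
\end{equation}

For $f\in\mathcal V$, the function $\hat f_t$ is meromorphic in $0<|z|<1$, with at most simple poles at the points $-\beta$. Shrinking the contour in the formula for its coefficients gives, for every $\varepsilon\in(0,1)$,
\[
f(t,-k)=\sum_{\beta>\varepsilon}a_\beta(-\beta)^k+O(\varepsilon^k),\qquad k\to\infty .
\]
We record this expansion as a formal linear form $[f]_t=\sum_\beta a_\beta X_\beta$. If $[f]_t\neq0$, then $f$ is nonzero at remote sites of $E_t$.

\begin{lemma}\label{lem:tail}
If $f$ is given by \eqref{eq:V} and $[f]_t=0$, then $\hat g_s=0$ for all $s>t$, and $\hat f_t=\hat g_t$. In particular, $f$ vanishes at remote sites of $E_t$.
\end{lemma}

\begin{proof}
Otherwise let $s>t$ be maximal with $\hat g_s\neq0$. The quotient $W_s/W_t$ has a pole at $-\beta$ for every $\beta\in\mathcal P_{s-1}$, whereas the earlier terms of \eqref{eq:V} are regular there. So $\hat g_s$ vanishes at all these points. They accumulate at $0$, where $\hat g_s$ is meromorphic, and this is a contradiction.
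\end{proof}

From now on, $\theta$ is as in Proposition \ref{prop:schur}, with $n\geq2$, and with $n\geq m+2$ if $m$ is finite. The empty partitions have positive probability, so Lemma \ref{lem:prob} applies. Hence $H:=K_\theta$ is a correlation kernel of $\mathbb Q_\theta$ on $E$. For finitely supported $c$, the function $f=Hc$ equals $Kg$ with $g=c+\theta f$, so it lies in $\mathcal V$.

\begin{lemma}\label{lem:indep}
Let $c\neq0$ have finite support $Z\subset E$. Suppose that $|Z|\leq n$, or that $m=\infty$ and $Z\subset E_N$. Then $[Hc]_1\neq0$.
\end{lemma}

\begin{proof}
Assume that $[Hc]_1=0$. Since $g=c$ on $E$, Lemma \ref{lem:tail} shows that $Z\subset E_1$ and that $Hc=c$ on $Z$. Hence
\[
\mathbb Q_\theta(\mathcal X\cap Z=\emptyset)=\det(1-H)_{Z\times Z}=0 .
\]
On the other hand, there are at least $|Z|$ sites $(1,h)$ with $h\geq0$ and $\theta(1,h)\neq1$. This is clear if $|Z|\leq n$. In the other case $Z\subset E_1\cap E_N$ forces $N=1$, so that $\theta(1,\cdot)$ has infinitely many jumps. Start from the empty partitions and move the particles in $Z$ to such sites. Only $\lambda^1$ changes, and the new configuration has positive probability under $\mathbb Q_\theta$. This is a contradiction.
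\end{proof}

\subsection{Uniqueness of the kernel}

We use the following result \cite[Theorem 1]{Loewy}. Let $H'$ be an irreducible matrix of size at least $4$. Suppose that, for every partition of the indices into sets $I,J$ with at least two elements each, one of the blocks $H'_{I\times J}$ and $H'_{J\times I}$ has rank at least $2$. Then any matrix with the same principal minors as $H'$ is diagonally similar to $H'$ or to its transpose.

\begin{lemma}\label{lem:unique}
If $n$ is large enough, then, after transposing $L$ if necessary, there is a function $\gamma:E\to\C\setminus\{0\}$ with $L(x,y)=\gamma(x)H(x,y)/\gamma(y)$ on $E\times E$.
\end{lemma}

\begin{proof}
We start with three observations.

(a) Fix two distinct columns of $H$ indexed by $E$. By Lemma \ref{lem:indep}, any nontrivial combination of them is nonzero at remote sites of $E_1$. Moreover, their span has a basis $f,f'$ whose expansions have different leading parameters $\beta$. Then $|f/f'|(1,-k)$ is eventually strictly monotone. So the minor formed by the two columns and any two distinct remote rows in $E_1$ is nonzero. The mirror statements hold for two rows and remote columns in $E_N$.

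(b) For large $n$, there are distinct sites $y_1\in E_1$ and $y_N\in E_N$ with $H(y_1,y_N)H(y_N,y_1)\neq0$. To see this, first take $\theta=0$ and $y_1=(1,-1)$. For $f=K\delta_{y_1}$, formula \eqref{eq:last} gives $\hat g_{N+1}=-\Pi_+(z^{-1}W_1)$. This is nonzero because $W_1$ has poles outside the unit disc. By Lemma \ref{lem:tail} and the mirror of (a), any remote $y_N$ will do. The product in question is minus the covariance of two occupation variables. It remains nonzero for large $n$, since $\mathbb Q_\theta\to\mathbb Q$ in total variation as $n\to\infty$, uniformly in $\theta$.

(c) We have $H(y,y_1)\neq0$ for remote $y\in E_N$. Indeed, $[H\delta_{y_1}]_N=0$ would imply $H(y_N,y_1)=0$ by Lemma \ref{lem:tail}. By the mirror argument, $H(y_N,x)\neq0$ for remote $x\in E_1$.

Let $Z_0\subset E$ be a finite set containing $y_1$ and $y_N$. Add a remote site $x\in E_1$ to obtain a set $Z$. Then add a set $Z'$ of three sites of $E_N$, sufficiently remote in terms of $Z$. We check Loewy's hypotheses on $Z\cup Z'$.

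Write $y\to y'$ if $H(y,y')\neq0$. By (a)--(c), we have $x\to z$ for $z\in Z_0$, and
\[
z\to z'\to y_1\to y_N\to x\qquad\text{for all }z\in Z,\ z'\in Z' .
\]
This proves irreducibility.

Suppose that a partition into $I$ and $J$ violates the rank condition. We may assume that $J$ contains two sites of $Z'$. By the mirror of (a), $I$ then contains at most one site of $Z$. Hence $I=\{z,z'\}$ with $z\in Z$ and $z'\in Z'$. There is a site $z_1\in Z\setminus\{z\}$ with $z_1\to z$, namely $x$ or $y_N$. Let $z_2$ be a third site of $Z$. The minor
\[
H(z_1,z)H(z_2,z')-H(z_2,z)H(z_1,z')
\]
of $H_{J\times I}$ is the value at $z'$ of a nontrivial combination of two rows. This combination belongs to a finite list that depends only on $Z$. So the minor is nonzero by the mirror of (a), a contradiction.

Thus $E$ is an increasing union of finite sets to which Loewy's theorem applies. One of its two alternatives occurs infinitely often. By irreducibility, the diagonal similarity on each set is unique once we require $\gamma(y_1)=1$, so these similarities are compatible.
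\end{proof}

\subsection{Removing the conjugation}

Suppose now that $\ell:=\rank\nabla L<1+m$. Transposing $L$ does not change $\ell$. Put $r(t,h)=\gamma(t,h-1)/\gamma(t,h)$. By Lemma \ref{lem:unique}, the $E\times E$ matrix
\[
\Delta(x,y)=r(x)H^\circ(x,y)-H(x,y)r(y)
\]
differs from $\nabla L$ by nonzero row and column factors. So its rank is at most $\ell$.

\begin{lemma}\label{lem:gauge}
The function $r$ takes one and the same value at all remote sites of $E_1$ and $E_N$.
\end{lemma}

\begin{proof}
Choose $\ell+2$ sites of $E_N$, and linearly independent $c_1,c_2$ supported on them with $\Delta c_i=0$. The functions $p_i=SHS^{-1}c_i$ and $q_i=H(rc_i)$ lie in $\mathcal V$, and $rp_i=q_i$ on $E$. The forms $[p_1]_1$ and $[p_2]_1$ are linearly independent by Lemma \ref{lem:indep}, since $S$ only multiplies each $a_\beta$ by $-\beta$.

Expand both sides of $p_1q_2=p_2q_1$ along $E_1$. By our choice of parameters, a product $\beta\beta'$ determines the unordered pair $\{\beta,\beta'\}$. Therefore
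\[
[p_1]_1[q_2]_1=[p_2]_1[q_1]_1
\]
as quadratic forms. Set all but finitely many variables to zero and use unique factorisation of polynomials. This gives $[q_1]_1=\omega[p_1]_1$ for a constant $\omega$. By Lemma \ref{lem:tail}, $q_1-\omega p_1$ vanishes at remote sites of $E_1$, while $p_1$ does not. Hence $r=\omega$ there. The mirror argument shows that $r$ equals a constant $\omega'$ at remote sites of $E_N$.

As $k\to+\infty$, $S^kKS^{-k}$ converges strongly to multiplication by $A+FG$, and $S^k\theta S^{-k}$ converges strongly to $0$. Since $H=K+H\theta K$, the operators $S^kHS^{-k}$ have the same limit as $S^kKS^{-k}$. Consequently,
\[
\Delta(1,h-k;N,h'-k)\longrightarrow(\omega-\omega')\oint_{\Sigma_1}z^{h'-h}\frac{W_N(z)}{W_1(z)}\dd z .
\]
The limit has rank at most $\ell$, but the integral defines a matrix of infinite rank. So $\omega=\omega'$.
\end{proof}

\subsection{The rank in the lower tail}

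By Lemma \ref{lem:gauge}, the restriction of $\nabla H$ to remote rows in $E_1$ and remote columns in $E_N$ has rank at most $\ell$. We complete the proof of Proposition \ref{prop:schur} by showing that this rank is $1+m$.

\begin{lemma}\label{lem:inj}
Let $K'$ be $K$ or $K^\circ$. Let the weight $\vartheta$ and the function $c\in\ell^2$ vanish for $h\leq0$. Suppose that $f\in\ell^2$ satisfies $f=\alpha\phi+K'(c+\vartheta f)$ and vanishes at remote sites of $E_1$. Then $\alpha=0$ and $c=0$.
\end{lemma}

\begin{proof}
Let $g=c+\vartheta f$. By \eqref{eq:mirror}, $f=\alpha'\phi+Kg$ for some $\alpha'$. Lemma \ref{lem:tail} and \eqref{eq:last} give $\hat g_s=0$ for $s>1$, and $\Pi_+(W_1\hat g_1)=\alpha'$. Thus the right-hand side of
\[
\frac{\hat g_1(z)}{R_N(z)}=\frac{W_1(z)\hat g_1(z)}{R_1(1/z)}
\]
contains no positive powers of $z$. The left-hand side contains only positive powers. Hence $g=0$ and $\alpha'=0$. It follows that $f=0$, $c=0$ and $\alpha=0$.
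\end{proof}

Let $\mathcal J$ be the set of jumps of $\theta$. By \eqref{eq:disp} and \eqref{eq:mirror}, we have $\nabla H=\mathcal A\,(1\oplus\nabla\theta)\,\mathcal B^T$, where the bounded operators $\mathcal A,\mathcal B:\C\oplus\ell^2(\mathcal J)\to\ell^2(\Lambda_N)$ are
\[
\mathcal A(\alpha,c)=(1-K\theta)^{-1}(\alpha\phi+Kc),\qquad
\mathcal B(\alpha,c)=\tau(1-K^\circ\vartheta)^{-1}(\alpha\phi+K^\circ\tau c),
\]
and $\vartheta$ is the time reversal of $\theta^\circ$. By Lemma \ref{lem:inj}, $\mathcal A$ followed by restriction to any lower half-line in $E_1$ is injective. The same holds for $\mathcal B$ and $E_N$. After these restrictions, $\mathcal B^T$ therefore has dense range in $\C\oplus\ell^2(\mathcal J)$, and the other two factors are injective. So the rank is $1+m>\ell$. This contradiction proves Proposition \ref{prop:schur}. \qed

\section{Lozenge tilings of polygons}\label{sec:polygons}

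Exact kernels for lozenge tilings are known for trapezoids \cite{Petrov}, for hexagons with cuts \cite{AJM}, and, in RH form, for hexagons \cite{DK} and hexagons with parallelogram holes \cite{CG}. RH problems for several groups of non-intersecting paths go back to \cite{DaK}. For more general polygons, Okounkov \cite{Ok} found additional difference equations for the inverse Kasteleyn matrix, and Huang \cite{Huang} constructed an approximate inverse from contour integrals. With half-lines and general symbols at our disposal, we can give an exact formula for every polygon.

\paragraph{Polygons.}
Consider the triangular lattice with vertex set $\Z^2$ and edges parallel to $(0,1)$, $(1,0)$ and $(1,1)$. Let $\mathsf b(t,h)$ and $\mathsf w(t,h)$ be the black triangle to the right and the white triangle to the left of the edge $\{t\}\times[h,h+1]$. Let $\Omega$ be a finite connected union of closed triangles, bounded by disjoint simple closed curves, which admits a lozenge tiling.

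A \emph{fibre} is a component of the intersection of $\Omega$ with a line $\{t\}\times\mathbb R$, $t\in\Z$. A \emph{cell} is the closure of a component of its intersection with a strip $(t-1,t)\times\mathbb R$. A \emph{gate} is a vertical side of $\Omega$, or a reflex corner from which one side leaves to the left and the other to the right. We write a gate as $\gamma=\{t\}\times[a_\gamma,b_\gamma]$, and denote the number of gates by $D$. Vertical sides with $\Omega$ on their right are \emph{entrances}. All other gates are \emph{exits}.

Attach a sign $\epsilon_\Gamma$ to each cell $\Gamma$. For a function $f$ on the black triangles of $\Omega$, extended by zero, put
\[
(\mathcal Kf)(\mathsf w(t,h))=f(\mathsf b(t,h))-\epsilon_\Gamma\big[f(\mathsf b(t-1,h))+f(\mathsf b(t-1,h-1))\big],\qquad\mathsf w(t,h)\subset\Gamma .
\]
Kasteleyn's sign condition holds around every interior vertex. If the top and bottom edges of $\Gamma$ lie on different boundary curves, then changing $\epsilon_\Gamma$ switches the condition for exactly these two curves. By moving upwards, one links every hole to the outer boundary through a chain of such cells. We can therefore choose the signs so that $\mathcal K$ is a Kasteleyn matrix. It is then invertible, and lozenges $(\mathsf w_i,\mathsf b_i)$ occur together in a uniform tiling with probability $\prod_i\mathcal K(\mathsf w_i,\mathsf b_i)\det[\mathcal K^{-1}(\mathsf b_i,\mathsf w_j)]$; see \cite{Kenyon}.

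\paragraph{The jump matrix.}
Take a variable $\xi_\gamma$ for each gate and a variable $g_\Gamma$ for each cell. Working from left to right, we define linear combinations of them whose coefficients are Laurent polynomials in $z$.
\begin{enumerate}
\item Let $\nu$ be a fibre. Its entrances $\gamma_1,\dots,\gamma_k$, listed from bottom to top, cut the vertical line into parts numbered $0,\dots,k$. Let $\Psi_i$ be the sum of the $\psi_\Gamma$ over the cells whose right side lies in $\nu$ and in part $i$. Set
\[
f_\nu=\Psi_0+\sum_{i=1}^kz^{a_{\gamma_i}}\xi_{\gamma_i},\qquad
\eta_\gamma=\begin{cases}z^{-b_\gamma}(z^{a_\gamma}\xi_\gamma+\Psi_{i-1}-\Psi_i),&\gamma=\gamma_i,\\
z^{-a_\gamma}(z^{b_\gamma}\xi_\gamma-f_\nu),&\gamma\text{ an exit in }\nu.\end{cases}
\]
\item Let $\Gamma$ be a cell with left side in $\nu$. Let $\chi^-=z^{b_\gamma}\xi_\gamma$ if its lower left corner lies on an exit $\gamma$, and $\chi^-=f_\nu$ otherwise. Let $\chi^+=z^{b_\gamma}\xi_\gamma$ if its upper left corner lies on an exit $\gamma$, and $\chi^+=0$ otherwise. Set
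\[
\varphi_\Gamma=\chi^--\chi^+,\qquad\psi_\Gamma=\epsilon_\Gamma(1+z)\varphi_\Gamma+g_\Gamma .
\]
\end{enumerate}
The relations $(\eta_\gamma)=J\xi+Bg$ and $(f_\nu)=C\xi+C_0g$ define Laurent polynomial matrices $J,B,C,C_0$.

Order the gates by time, with entrances first at each time. Then $J$ is triangular, with diagonal entries $z^{a_\gamma-b_\gamma}$ for entrances and $z^{b_\gamma-a_\gamma}$ for exits. Since $\Omega$ has as many black as white triangles, the entrances and the exits have the same total length. Hence $\det J=1$.

\begin{theorem}\label{thm:polygon}
There is a unique analytic $Y:\C\setminus\Sigma_1\to GL_D(\C)$ with continuous invertible boundary values such that $Y_+=Y_-J$ and $Y(\infty)=I$. If $\mathsf b(t,h)\subset\Omega$ has its vertical edge in the fibre $\nu$, and $\mathsf w(t',h')$ lies in the cell $\Gamma$, then
\begin{multline*}
\mathcal K^{-1}\big(\mathsf b(t,h),\mathsf w(t',h')\big)=\oint_{\Sigma_1}z^{h'-h}\big[C_0-CJ^{-1}B\big]_{\nu\Gamma}(z)\dd z\\
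+\oint_{\Sigma_2}\oint_{\Sigma_1}u^{-h}\frac v{u-v}\big[C(u)J(u)^{-1}Y(u)^{-1}Y_-(v)B(v)\big]_{\nu\Gamma}\,v^{h'}\dd v\dd u .
\end{multline*}
\end{theorem}

\begin{proof}
We regard the coefficient of $z^h$ in a series as its value on the edge $[h,h+1]$ of the relevant vertical line. Let $g$ be a function on the white triangles of $\Omega$, and let $g_\Gamma$ be its generating polynomial on $\Gamma$. Suppose that $\xi\in\Pi_+L^2(\Sigma_1;\C^D)$ satisfies
\begin{equation}\label{eq:toeplitz}
\Pi_+(J\xi+Bg)=0 .
\end{equation}
For $\mathsf b(t,h)\subset\Omega$ with vertical edge in $\nu$, let $f(\mathsf b(t,h))$ be the coefficient of $z^h$ in $f_\nu$. We claim that $\mathcal Kf=g$.

At the entrance $\gamma_i$, \eqref{eq:toeplitz} says that $z^{a_{\gamma_i}}\xi_{\gamma_i}$ agrees with $\Psi_i-\Psi_{i-1}$ above $\gamma_i$. Hence $f_\nu=\Psi_i$ on part $i$. At an exit $\gamma$, it says that $f_\nu$ vanishes along $\gamma$ and that $z^{b_\gamma}\xi_\gamma$ is the portion of $f_\nu$ above $\gamma$. Hence $\varphi_\Gamma$ is the restriction of $f_\nu$ to an interval, possibly unbounded, that contains the left side of $\Gamma$.

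Call the top edge of a cell \emph{opening} if its slope is $1$, and the bottom edge opening if its slope is $0$. We prove from left to right that
\begin{itemize}
\item[$(*)$] $\varphi_\Gamma$ vanishes above the left side of $\Gamma$ if the top edge is opening, and below it if the bottom edge is opening.
\end{itemize}
If $(*)$ holds for $\Gamma$, then $\psi_\Gamma$ has the same property with respect to the right side. Moreover, its value on the vertical edge of $\mathsf w(t,h)\subset\Gamma$ is then
\[
\epsilon_\Gamma\big[f(\mathsf b(t-1,h))+f(\mathsf b(t-1,h-1))\big]+g(\mathsf w(t,h)).
\]

Assume $(*)$ for the cells ending on $\nu$. Two consecutive cells contributing to the same $\Psi_i$ meet at a vertex, and their edges ending there are both opening. So $f_\nu=\psi_\Gamma$ on the right side of each such cell, and this gives $\mathcal Kf=g$ on it.

Now let $\Gamma$ start on $\nu$, with an opening top edge issuing from a vertex $p\in\nu$. Consider the direction of the other boundary edge at $p$. If it is $(-1,0)$ or $(0,1)$, then $p$ lies on an exit, and $\chi^+$ removes everything above $p$. If it is $(1,0)$, $(0,-1)$ or $(-1,-1)$, then $p$ is the top of $\nu$. In that case the sum $\Psi_k$ is empty or involves only cells with opening top edges, so $f_\nu$ vanishes above $p$. For an opening bottom edge, the directions $(-1,-1)$ and $(0,-1)$ give an exit. The directions $(1,1)$, $(0,1)$ and $(-1,0)$ give the bottom of $\nu$, below which $\Psi_0$ vanishes in the same way. This proves $(*)$ and the claim.

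If $g=0$, the claim gives $f=0$. In particular, $f_\nu$ vanishes along all entrances, and \eqref{eq:toeplitz} then yields $\xi=0$ from left to right. Thus the Toeplitz operator with symbol $J$ is injective. It is Fredholm of index $0$ because $\det J=1$ \cite{BS}, so it is invertible.

Apply Theorem \ref{thm:main} with $N=D$, $d=0$, $A=I-J$ and $\theta=1_{h\geq0}$; in this case it reduces to the classical factorisation theorem \cite{GK}. The operator $1-\theta K=\Pi_-+\Pi_+J$ is invertible, the jump \eqref{eq:J1} is $J$, and there is no jump on $\Sigma_2$. Hence $Y$ exists and is unique. The solution of \eqref{eq:toeplitz} is
\[
\xi=-Y_+^{-1}\Pi_+(Y_-Bg)=J^{-1}Y_-^{-1}\Pi_-(Y_-Bg)-J^{-1}Bg .
\]
Substitute this into $(f_\nu)=C\xi+C_0g$, take coefficients, and move the contour to $\Sigma_2$ in the term containing $\Pi_-$. This gives the formula.
\end{proof}

\begin{remark}
For the hexagon with entrance $\{0\}\times[0,k]$ and exit $\{T\}\times[a,a+k]$, we find
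\[
J(z)=\begin{pmatrix}z^{-k}&0\\-z^{-a}(1+z)^T&z^{k}\end{pmatrix},
\]
which is the problem of \cite{DK} normalised at infinity. With $q$ parallelogram holes of the kind considered in \cite{CG}, we recover the size $D=2+2q$. A triangular hole adds only one gate. The polygons of \cite{KO}, whose $3k$ sides follow the same cyclic order of directions as those of a hexagon, have $D=k$. Theorem \ref{thm:lower} does not imply that $D$ is minimal for a particular polygon, and we do not claim this.
\end{remark}

\end{document}
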